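\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\z}[1]{0^{(#1)}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\wck}{\omega_1^{\mathrm{CK}}}

\title{Harrington's Method and the Hierarchy of Non-uniform Self-moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerdes showed that a function can be computable from every function majorizing it, although no uniform modulus for it is available within a prescribed number of jumps. We give each modulus an ordinal rank, which is $0$ exactly for the uniform moduli, and prove the separation at every rank and for all sets at once. For all computable $\alpha,\rho>0$ there is a self-modulus $\zeta$ of rank $\rho$ such that, for $\beta<\alpha$, the only sets with a $\zeta^{(\beta)}$-computable modulus of rank below $\rho$ are those computable from $0^{(\beta)}$, and $\zeta$ is not among them. We then determine all the ways in which the least available rank can fall as jumps are taken. Finally, we answer a question of Gerdes by characterizing the self-moduli in terms of $\Pi^0_1$ definability, and we refute both directions of the characterization he conjectured.
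\end{abstract}

\maketitle

\section{Introduction}

\subsection{Remarks}

A function $h$ is a \emph{modulus} for $A$ if every function majorizing $h$ computes $A$. It is a \emph{uniform} modulus if a single Turing functional performs all these computations, and a \emph{self-modulus} if it is a modulus for itself \cite{GS}. The main theorem of Gerdes \cite{G} gives, for each computable ordinal $\alpha$, a self-modulus $\zeta\le_T\z\alpha$ such that no $h\le_{tt}\zeta^{(\beta)}$ with $\beta<\alpha$ is a uniform modulus for $\zeta$.

We show that uniformity is the bottom level of a hierarchy which exhausts the moduli, and that the rank of a self-modulus in this hierarchy is a computable ordinal. Gerdes's theorem separates the self-moduli from rank $0$. Theorem~\ref{main} strengthens it in two ways while keeping the bound $\zeta\le_T\z\alpha$. It separates each computable rank from all smaller ranks, and it excludes moduli of smaller rank not just for $\zeta$ but for every set not computable from $\z\beta$. Theorem~\ref{profiles} then classifies the possible trade-offs between jumps and rank. Theorems~\ref{char} and~\ref{conj} settle the question and the conjecture with which \cite{G} ends.

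The tower of trees in Section~3 is Harrington's method \cite{H}. Simpson \cite{Si} presents it for $\alpha=\omega$, and Harrington and Gerdes \cite{HG} in general, superseding the account in \cite{G}. We need a version in which some tuples of paths are mutually generic while others jointly compute $\z\alpha$, so we give a full proof. Mutual genericity for paths through separate trees is sketched in \cite{G}. Two further ideas come from that paper: making every common bound on two paths compute $\z\alpha$, and using a common bound to refute uniformity. Pairs of paths with a powerful join also appear in recent work on degrees of categoricity \cite{Cat}.

\subsection{Notation \& Background}

Strings are elements of $\omega^{<\omega}$, and $[T]$ is the set of paths through the tree $T$. Sets are identified with their characteristic functions and partial functions with their graphs. We write $f\gg g$, or $g\ll f$, if $f(n)\ge g(n)$ wherever both are defined, and $f\vee g$ for the pointwise maximum. An index for a co-c.e.\ tree is an index for a c.e.\ set of strings, the tree consisting of the strings with no initial segment in that set. Thus every number is such an index.

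When a computable ordinal $\alpha$ is under discussion, we fix a computable copy of $\alpha+1$ obtained from a notation, and write $\#\beta$ for the number representing $\beta\le\alpha$. We use the following form of the iterated jump:
\[
X^{(\beta)}=X\oplus\{\langle\#\delta,m\rangle:\delta<\beta,\ m\in (X^{(\delta)})'\}.
\]
The pairs $\langle\#\delta,m\rangle$ make up \emph{column} $\delta$. We write $h\le_{tt}\zeta^{(\beta)}$ if $h=\Lambda(\zeta^{(\beta)})$ for a functional $\Lambda$ such that $\Lambda(y^{(\beta)})$ is total for every $y\in\omega^\omega$. This includes the everywhere total functionals used in \cite{G}.

We use the following standard facts and their relativizations.
\begin{itemize}
\item[(F1)] For computable $\beta$, the set $\z\beta$ has a nondecreasing uniform modulus $F_\beta\le_T\z\beta$ \cite{JM}. Only hyperarithmetic sets have moduli \cite{So}.
\item[(F2)] If $A\not\le_T Z$, then every nonempty $\Pi^0_1(Z)$ class majorized by a $Z$-computable function has a member $x$ with $A\not\le_T Z\oplus x$ \cite{JS}.
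\item[(F3)] From a tree $U$ and a function $g$ one can uniformly compute a partial function $K(U,g)$ with the following property. If $x\in[U]$ and $x\ll g$, then $K(U,g)\subseteq x$, with equality unless $g$ majorizes another path through $U$.
\end{itemize}
For (F3), on input $n$ wait for a length $l>n$ at which all strings of $U$ majorized by $g$ agree at $n$, and apply K\"onig's lemma. In particular every $\Pi^0_1$ singleton in $\omega^\omega$ is a uniform self-modulus.

We regard $W^Z_e$ as a set of finite tuples of strings. A tuple of strings or functions \emph{meets} $W$ if it extends a member of $W$ coordinate by coordinate. A tuple $\bar\sigma$ \emph{decides $W$ on $T$} if it meets $W$, or if no tuple of nodes of $T$ extending $\bar\sigma$ does. A tuple of paths is \emph{generic on $T$ over $Z$} if each $W_e^Z$ is decided on $T$ by some tuple of its initial segments.

\section{Harrington's Theorem for Linked Paths}

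\begin{definition}
A tuple of nonempty strings is \emph{linked} if its members are pairwise distinct and have the same length and the same largest entry. A tuple $\bar x$ of functions is \emph{linked} if $\bar x\res n$ is linked for infinitely many $n$.

A map $\theta\colon\omega^{<\omega}\to\omega^{<\omega}$ is an \emph{expansion} if $\theta(\emptyset)=\emptyset$ and for each $\sigma$ there are pairwise distinct numbers $m_i\ge i$ with $\theta(\sigma\cat i)\supseteq\theta(\sigma)\cat m_i$.
\end{definition}

A single function is always linked. Expansions are closed under composition, never shorten a string, and satisfy $\sigma\subseteq\tau\iff\theta(\sigma)\subseteq\theta(\tau)$. Each induces a continuous injection of $\omega^\omega$ into itself. They combine features of the largeness preserving maps of \cite{G} and the expansionary maps of \cite{HG}.

\begin{theorem}\label{pull}
Let $\alpha>0$ be computable and let $P$ be a tree co-c.e.\ in $\z\alpha$. There are trees $T_\beta\le_T\z\beta$ for $\beta<\alpha$, and expansions $\Gamma_\beta\le_T\z\alpha$ for $\beta\le\alpha$, with $\Gamma_\alpha$ the identity, such that:
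\begin{itemize}
\item[(i)] $\Gamma_\beta(P)\subseteq T_\beta$ for $\beta<\alpha$, and $[T_0]=\Gamma_0([P])$.
\item[(ii)] If $\beta<\alpha$ and $\bar\sigma$ is a linked tuple of strings in $P$ of length greater than $\max(e,\#\beta)$, then $\Gamma_\beta(\bar\sigma)$ decides $W_e^{\z\beta}$ on $T_\beta$. Hence $\Gamma_\beta$ takes linked tuples of paths to tuples generic on $T_\beta$ over $\z\beta$.
\item[(iii)] For each $\beta\le\alpha$, one functional computes $\Gamma_0(x)^{(\beta)}$ from $\z\beta\oplus\Gamma_\beta(x)$ for all $x\in[P]$.
\end{itemize}
Indices for $T_0$ and $\Gamma_0$ are computable from any index for $P$. The theorem relativizes to an arbitrary oracle, with indices that do not depend on the oracle.
\end{theorem}

\subsection{Sketch of the application}

Since $\Gamma_0$ is total for every index, the recursion theorem lets us consult it while building $P$. We can extend several paths at the same time, and so link them. We can also extend two paths only at different times, using numbers so large that any common bound on their images computes $\z\alpha$.

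The self-modulus $\zeta$ will be a limit of paths $y_k$ carrying ordinal labels. A function $g\gg\zeta$ finds $\zeta$ by (F3) unless it also majorizes some $y_k$. Passing to a neighborhood of $\zeta$ that omits $y_k$, we try again. If the labels encountered ever fail to decrease, $g$ computes $\z\alpha$. This bounds the rank from above. Paths with decreasing labels are linked, and their mutual genericity bounds the rank from below.

\section{The Tower of Trees}

\subsection{Preliminaries}

Fix $\alpha>0$. Call $\sigma$ \emph{short} for an interval $I$ of ordinals if $|\sigma|\le\#\eta$ for all $\eta\in I$. Only finitely many $\eta$ have $\#\eta<|\sigma|$. So shortness is decidable, and for each limit $\lambda\le\alpha$ and each $n$ there is $\delta<\lambda$ such that the strings of length at most $n$ are short for $[\delta,\lambda)$.

We also record a classical property of mutually generic tuples.

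\begin{lemma}\label{meet}
Let $T\le_T Z$ and let $(\bar u,\bar v,\bar w)$ be generic on $T$ over $Z$. If $A$ is computable from both $Z\oplus\bar u\oplus\bar v$ and $Z\oplus\bar u\oplus\bar w$, then $A\le_T Z\oplus\bar u$.
\end{lemma}

\begin{proof}
Some initial segments $(\bar\sigma,\bar\tau,\bar\upsilon)$ have no extension in $T$ on which the two reductions disagree. To find $A(n)$, search for $\bar\tau'\supseteq\bar\tau$ in $T$ such that the first reduction converges at $n$ on $Z\oplus\bar u\oplus\bar\tau'$. The search succeeds, since a long initial segment of $\bar v$ will do. A wrong answer would give a disagreement on $\bar\tau'$ together with long initial segments of $\bar u$ and $\bar w$.
\end{proof}

\subsection{The Desired Sequence}

\begin{definition}
A \emph{tower over $P$} consists of the tree $T_\alpha=P$ together with trees $T_\delta,S_\delta$ and expansions $\theta_\delta$, for $\delta<\alpha$, such that:
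\begin{itemize}
\item[(T1)] $T_\delta\le_T\z\delta$ and $\theta_\delta\le_T(\z\delta)'$, uniformly in $\delta$.
\item[(T2)] Every string of length at most $\#\delta$ lies in $T_\delta$ and is fixed by $\theta_\delta$.
\item[(T3)] $\theta_\delta(S_\delta)\subseteq T_\delta$ and $[T_\delta]=\theta_\delta([S_\delta])$.
\item[(T4)] $\theta_\delta$ takes linked tuples to linked tuples. If $\bar\sigma$ is a linked tuple of strings in $S_\delta$ of length greater than $\max(e,\#\delta)$, then $\theta_\delta(\bar\sigma)$ decides $W_e^{\z\delta}$ on $T_\delta$.
\item[(T5)] $S_\delta\subseteq T_{\delta+1}$. Every string outside $S_\delta$ has an initial segment which, for some $\gamma>\delta$, is short for $(\delta,\gamma)$ and lies outside $T_\gamma$.
\item[(T6)] If $\lambda\le\alpha$ is a limit and $\sigma\notin T_\lambda$, then $\sigma\notin S_\delta$ for all sufficiently large $\delta<\lambda$.
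\end{itemize}
\end{definition}

Given a tower, define $\Gamma^\gamma_\beta$ for $\beta\le\gamma\le\alpha$ by
\[
\Gamma^\beta_\beta=\mathrm{id},\qquad
\Gamma^{\gamma+1}_\beta=\Gamma^\gamma_\beta\circ\theta_\gamma,\qquad
\Gamma^\lambda_\beta(\sigma)=\lim_{\gamma\to\lambda}\Gamma^\gamma_\beta(\sigma).
\]

\begin{lemma}\label{maps}
Each $\Gamma^\gamma_\beta$ is a well-defined expansion, uniformly computable from $\z\gamma$. It preserves linked tuples and fixes the strings that are short for $[\beta,\gamma)$. Moreover $\Gamma^\gamma_\beta=\Gamma^\delta_\beta\circ\Gamma^\gamma_\delta$ for $\beta\le\delta\le\gamma$.
\end{lemma}

\begin{proof}
Apart from computability, we argue by induction on $\gamma$. Successor steps are immediate. At a limit $\lambda$, given $n$, choose $\delta\in[\beta,\lambda)$ so that strings of length at most $n$ are short for $[\delta,\lambda)$. On those strings $\Gamma^\gamma_\beta=\Gamma^\delta_\beta$ for all $\gamma\in[\delta,\lambda)$. So the limit exists and inherits the stated properties.

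To compute $\Gamma^\gamma_\beta(\sigma)$, return $\sigma$ if it is short for $[\beta,\gamma)$. Otherwise find the largest $\delta\in[\beta,\gamma)$ with $\#\delta<|\sigma|$ and return $\Gamma^\delta_\beta(\theta_\delta(\sigma))$. The recursion terminates because the upper index decreases.
\end{proof}

\begin{lemma}\label{verify}
For any tower over $P$, the maps $\Gamma_\beta=\Gamma^\alpha_\beta$ satisfy (i)--(iii) of Theorem~\ref{pull}.
\end{lemma}

\begin{proof}
Let $\sigma\in P$ and put $\sigma_\beta=\Gamma_\beta(\sigma)$. We first observe:
\begin{equation}\label{down}
\text{if $\sigma_\gamma\in T_\gamma$ for all $\gamma>\delta$, then $\sigma_{\delta+1}\in S_\delta$, and so $\sigma_\delta\in T_\delta$.}
\end{equation}
Otherwise (T5) gives $\gamma>\delta$ and $\tau\subseteq\sigma_{\delta+1}$, short for $(\delta,\gamma)$, with $\tau\notin T_\gamma$. The expansion $\Gamma^\gamma_{\delta+1}$ fixes $\tau$ and takes $\sigma_\gamma$ to $\sigma_{\delta+1}$. Hence $\tau\subseteq\sigma_\gamma\in T_\gamma$, a contradiction.

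By (T2), $\sigma_\delta\notin T_\delta$ is possible only for the finitely many $\delta$ with $\#\delta<|\sigma_0|$. By \eqref{down} there is no largest such failure, so there is none. Thus $\sigma_\delta\in T_\delta$ and $\sigma_{\delta+1}\in S_\delta$ for all $\delta<\alpha$. This proves the first half of (i). It also proves (ii), by applying (T4) to the linked tuple $\Gamma_{\beta+1}(\bar\sigma)$.

Next let $y_0\in[T_0]$. By recursion we find $y_\gamma\in[T_\gamma]$ such that $\Gamma^\gamma_\beta(y_\gamma)=y_\beta$ for $\beta\le\gamma$, and $y_{\delta+1}\in[S_\delta]$. Successor steps use (T3) and (T5). At a limit $\lambda$, Lemma~\ref{maps} shows that $y_\gamma\res n$ is eventually constant as $\gamma\to\lambda$. Let $y_\lambda$ be the limit. For large $\gamma<\lambda$ we have $\Gamma^\lambda_\beta(y_\lambda\res n)=\Gamma^\gamma_\beta(y_\gamma\res n)\subset y_\beta$. Also $y_\lambda\res n\in S_\delta$ for all large $\delta<\lambda$, so $y_\lambda\in[T_\lambda]$ by (T6). Finally $y_0=\Gamma_0(y_\alpha)$, which completes (i).

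For (iii) we use effective transfinite recursion on $\beta$. Let $x\in[P]$ and $x_\beta=\Gamma_\beta(x)$. From $\z\beta\oplus x_\beta$ we can uniformly compute $x_\delta$ for $\delta\le\beta$, and $(\z\delta)'$ for $\delta<\beta$. Given $m$ and $\delta<\beta$, the functional already found for $\delta$ yields an index $e$, independent of $x$, such that $m\in(x_0^{(\delta)})'$ if and only if $x_\delta$ meets $W_e^{\z\delta}$. By (ii) some initial segment of $x_\delta$ decides this set on $T_\delta$. The oracle $(\z\delta)'$ can find one and tell which way it decides.
\end{proof}

\subsection{The Construction}

\begin{lemma}\label{step}
Given $k$ and an index for a tree $S$ co-c.e.\ in $Z'$, one can effectively find indices, independent of $Z$, for a tree $T\le_T Z$ and an expansion $\theta\le_T Z'$ such that:
\begin{itemize}
\item[(a)] every string of length at most $k$ lies in $T$ and is fixed by $\theta$;
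\item[(b)] $\theta(S)\subseteq T$ and $[T]=\theta([S])$;
\item[(c)] $\theta$ preserves linked tuples, and $\theta(\bar\sigma)$ decides $W^Z_e$ on $T$ whenever $\bar\sigma$ is a linked tuple of strings in $S$ of length greater than $\max(e,k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarge $S$ by keeping each $\sigma$ that has not been removed within $|\sigma|$ steps. This does not change $[S]$, so we may assume $S\le_T Z'$. Fix a $Z$-computable sequence of trees $S_s$ converging pointwise to $S$.

Divide the strings of length greater than $k$ into finite classes according to their length and largest entry. List the classes as $G_0,G_1,\dots$ in order of the sum of these two numbers. A string then comes in a later class than any of its proper initial segments.

Initially $T=\omega^{\le k}$, and $\theta$ is the identity there. At any time $\theta$ is also defined on $G_0,\dots,G_{N-1}$ for some $N$, initially $0$, and each of these classes has a recorded subset $L_n\subseteq G_n$. At stage $s$ take the least $n\le N$ for which one of the following holds, and act for the first that does.
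\begin{itemize}
\item[(A)] $n=N$, or $L_n\ne G_n\cap S_s$.

Set $L_n=G_n\cap S_s$. For each $\sigma\cat i\in G_n$, set $\theta(\sigma\cat i)=\theta(\sigma)\cat m$, using a different fresh number $m$ each time.
\item[(B)] There are a tuple $\bar\sigma$ of distinct members of $L_n$ and a number $e$ less than their length such that $\theta(\bar\sigma)$ does not meet $W^Z_{e,s}$, but some extension $\bar\tau$ of $\theta(\bar\sigma)$ in the current tree does.

Set $\theta(\bar\sigma)=\bar\tau$.
\end{itemize}
In either case choose one more fresh number, and append one or more copies of it to each $\theta(\sigma)$ with $\sigma\in G_n$, so that these strings all have the same length. Put $\theta(\sigma)$ and its initial segments into $T$ for each $\sigma\in L_n$. Undefine $\theta$ on later classes and set $N=n+1$. Here \emph{fresh} means larger than $s$, than all entries of members of $G_n$, and than all numbers chosen before.

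Every string entering $T$ at stage $s$ has an entry greater than $s$, so $T\le_T Z$. Once the earlier classes have stopped acting and $G_n\cap S_s$ has settled, $G_n$ acts at most once more under (A). After its last such action its values are only extended, so it acts at most once under (B) for each of finitely many pairs $(\bar\sigma,e)$. Thus each class acts finitely often, and $\theta$ has a total limit computable from $Z'$. At every stage $\theta$ obeys the definition of an expansion on its domain, so the limit is an expansion. The padding makes it preserve linked tuples. In the limit $L_n=G_n\cap S$ and (B) fails. This gives (a), (c) and $\theta(S)\subseteq T$.

It remains to show that each $y\in[T]$ lies in $\theta([S])$. We have $\theta(y\res k)\subset y$. Suppose that $|\sigma|\ge k$ and $\theta(\sigma)\cat m\subset y$. At infinitely many stages $s$ a string extending $\theta(\sigma)\cat m$ enters $T$, as an initial segment of the current value of some $\tau\in S_s$. Once $\theta(\sigma)$ has settled, such a $\tau$ must extend a string $\sigma\cat i$ to which (A) assigned the number $m$. Each number is assigned only once, so $i$ is the same at all these stages. Hence $\sigma\cat i\in S_s$ infinitely often, and $\sigma\cat i\in S$. Once $\theta(\sigma\cat i)$ has settled too, all new strings extending $\theta(\sigma)\cat m$ are compatible with it. So $\theta(\sigma\cat i)\subset y$. Iterating gives a path through $S$ whose image is $y$.
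\end{proof}

\begin{proof}[Proof of Theorem~\ref{pull}]
By Lemma~\ref{verify} it suffices to build a tower effectively. Suppose we are given a partial computable function $t$, intended to give an index $t(\#\gamma)$ for $T_\gamma$ as a tree co-c.e.\ in $\z\gamma$. Remove $\tau$ and its extensions from $S_\delta$ if there is $\gamma\in(\delta,\alpha]$ such that $\tau$ is short for $(\delta,\gamma)$, and the machine with index $t(\#\gamma)$ and oracle $\z\gamma$ accepts $\tau$ for removal without querying any column in $(\delta,\gamma)$.

Outside those columns $\z\gamma$ agrees with $\z{\delta+1}$. So $S_\delta$ is uniformly co-c.e.\ in $(\z\delta)'$. Apply Lemma~\ref{step} with $Z=\z\delta$ and $k=\#\delta$ to obtain $T_\delta$ and $\theta_\delta$. Together with the index for $P$, this gives a total computable sequence of indices for the trees $T_\gamma$, effectively in an index for $t$. By the recursion theorem we may assume that this sequence is $t$.

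Conditions (T1)--(T4) come from Lemma~\ref{step}, and (T5) from the definition of $S_\delta$. For (T6), a computation removing $\tau$ from $T_\lambda$ queries finitely many columns. For large $\delta<\lambda$ none of them lies in $(\delta,\lambda)$, and $\tau$ is short for that interval. Nothing in the proof changes in the presence of an oracle.
\end{proof}

\subsection{Consequences}\label{conseq}

Write $H=\z\alpha$ and $F=F_\alpha$. Let $L$ be a computable linear order with least element $0$, and let $r\colon\omega\to L$ be computable and take each value infinitely often. The following unordered pairs from $\omega\cup\{\infty\}$ are said to \emph{conflict}:
\[
\{k,\infty\}\text{ when }r(k)=0,\qquad \{j,k\}\text{ when }j<k<\omega\text{ and }0<r(j)\le r(k).
\]
A finite subset of $\omega\cup\{\infty\}$ is \emph{free} if it contains no conflicting pair.

\begin{lemma}\label{top}
Effectively in $L$ and $r$, there is a tree $P\le_T H$ whose paths are pairwise distinct functions $x^c_v$, for $c\in\omega^\omega$ and $v\in\omega\cup\{\infty\}$, uniformly computable from $H\oplus c$ and $v$. For a suitable index of $P$ in Theorem~\ref{pull}, the functions $y^c_v=\Gamma_0(x^c_v)$ satisfy:
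\begin{itemize}
\item[(P1)] $\lim_k x^c_k=x^c_\infty$, and $(x^c_v)_{v\in C}$ is linked for every nonempty free set $C$.
\item[(P2)] If $c\ne d$, or if $u$ and $v$ conflict, then $y^c_u\vee y^d_v$ is a uniform modulus for $H$.
\item[(P3)] The class $\{y^c_\infty:c\in\omega^\omega\}$ is $\Pi^0_1(H)$, and some total $H$-computable map on $\omega^\omega$ takes each $y^c_\infty$ to $c$.
\item[(P4)] For each $c$ and each c.e.\ set $W$ there are infinitely many $k$ such that if $(y^c_k,y^c_\infty)$ meets $W$, then so does $(y^c_\infty,y^c_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction below produces an $H$-computable tree from any index for an $H$-computable expansion $\Gamma_0$. By the recursion theorem we may assume that $\Gamma_0$ is the map which Theorem~\ref{pull} assigns to an index for that tree.

Fix computable lists of numbers $e_k$ and free sets $C_k\subseteq\{0,\dots,k,\infty\}$ in which every number and every free set occurs infinitely often. For each string $\pi$ we define pairwise incompatible strings $\xi^\pi_v$, where $v<|\pi|$ or $v=\infty$. Put $\xi^\emptyset_\infty=\emptyset$. Treat the other $\pi$ one at a time in a computable order, each after its initial segments.

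If $|\pi|=k+1$, begin with $\xi_v=\xi_v^{\pi\res k}$ and make the following two moves. In each move choose $m$ greater than the entries of $\pi$, than all numbers used in earlier moves, and than $F(|\Gamma_0(\xi)|)$ for every string $\xi$ produced by an earlier move.
\begin{itemize}
\item \emph{Branch.} With $l=e_k+\#0+1$, and with exponents denoting repetition, let
\[
\sigma_0=\xi_\infty\cat m\cat(m+1)^l,\qquad \sigma_1=\xi_\infty\cat(m+1)^{l+1}.
\]
If $(\Gamma_0(\sigma_0),\Gamma_0(\sigma_1))$ meets $W_{e_k}^{\z0}$, set $(\xi_\infty,\xi_k)=(\sigma_0,\sigma_1)$. Otherwise set $(\xi_k,\xi_\infty)=(\sigma_0,\sigma_1)$.
\item \emph{Link.} Append one or more copies of $m$ to each $\xi_v$ with $v\in C_k$, making their lengths equal.
\end{itemize}
The resulting strings are the $\xi^\pi_v$. Let $P$ consist of all their initial segments, and let $x^c_v=\bigcup_n\xi^{c\res n}_v$. The construction is computable in $H$, since $H\ge_T0'$. The numbers used increase from move to move, so $P\le_T H$. Singletons are free, so each $x^c_v$ is total. Property (P1) is immediate.

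Call the segment appended by a move in forming $\xi^\pi_v$ a \emph{block}, and give it the tag $(\pi,v)$. Distinct blocks attached to the same string begin with different numbers. Hence each path through $P$ is uniquely a concatenation of infinitely many blocks. If consecutive blocks have tags $(\pi,v)$ and $(\pi',v')$, then $\pi\subseteq\pi'$, and $v'=v$ unless $v=\infty$. Each $\pi$ occurs at most twice along the path. So the tags converge to a pair $(c,v)$, and the path is $x^c_v$ for exactly this pair.

Under either hypothesis of (P2), only finitely many moves contribute blocks to both $x^c_u$ and $x^d_v$. Given $n$, consider on each of these paths the first block whose end $\xi$ satisfies $|\Gamma_0(\xi)|>n$. For large $n$ the two blocks come from different moves. The later one begins with a number greater than $F(n)$, and it is attached to a string $\xi'$ with $|\Gamma_0(\xi')|\le n$. Since $\Gamma_0$ is an expansion, $y^c_u\vee y^d_v$ exceeds $F(n)$ at the argument $|\Gamma_0(\xi')|$. So there is $n_0$ such that $\max_{i\le n}g(i)\ge F(n)$ for all $n\ge n_0$ and all $g\gg y^c_u\vee y^d_v$. This proves (P2).

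For (P3), the map $E(\pi)=\Gamma_0(\xi^\pi_\infty)$ is an $H$-computable expansion. Given $y\supset E(\pi)$, at most one $i$ satisfies $E(\pi\cat i)\subset y$, and it is at most $y(|E(\pi)|)$. So $H$ can decode $y$ entry by entry and recognize a failure, after which we output zeros. The $y^c_\infty$ are exactly the functions on which decoding never fails.

For (P4), take any $k$ with $W^{\z0}_{e_k}=W$, and consider the branching move for $c\res(k+1)$. In the first case $(y^c_\infty,y^c_k)$ meets $W$. In the second case $(y^c_k,y^c_\infty)$ does not, by Theorem~\ref{pull}(ii) applied to the linked pair $(\sigma_0,\sigma_1)$.
\end{proof}

\section{Moduli of Computation}

\subsection{Background and Ranks}

The uniform self-moduli are the $\Pi^0_1$ singletons (see \cite{JM,G}), and Groszek and Slaman \cite{GS} showed that every set with a modulus has a uniform one. To measure how far a particular modulus is from being uniform, we allow a functional to give a partial answer, provided this happens only on moduli that are closer to uniform.

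\begin{definition}
By recursion on the ordinal $\rho$, say that $\rk_A(h)\le\rho$ if there is a functional $\Phi$ such that for every $g\gg h$ we have $\Phi^g\subseteq A$, and either $\Phi^g=A$ or $\rk_A(g)\le\eta$ for some $\eta<\rho$.

The \emph{rank} $\rk_A(h)$ is the least such $\rho$, or $\infty$ if there is none. A functional that works for the least $\rho$ is a \emph{witness} for $h$. The rank of a self-modulus $\zeta$ is $\rk_\zeta(\zeta)$. We write $\rk^Z_A$ when the functionals may also consult $Z$.
\end{definition}

Thus $\rk_A(h)=0$ exactly when $h$ is a uniform modulus for $A$. The next proof adapts the Hechler forcing argument of Groszek and Slaman.

\begin{lemma}\label{ranked}
A function $h$ is a modulus for $A$ if and only if $\rk_A(h)<\infty$.
\end{lemma}

\begin{proof}
If $h$ has an ordinal rank, so does each $g\gg h$, and a witness for $g$ computes $A$ from $g$.

Suppose $\rk_A(h)=\infty$. We build strings $\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ and functions $g_0\ll g_1\ll\cdots$ of rank $\infty$, starting from $\sigma_0=\emptyset$ and $g_0=h$. At step $e$, call $\tau\supsetneq\sigma_e$ \emph{$g$-admissible} if $\tau(i)\ge g(i)$ for $|\sigma_e|\le i<|\tau|$.

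If $\Phi_e^\tau$ disagrees with $A$ for some $g_e$-admissible $\tau$, put $\sigma_{e+1}=\tau$ and $g_{e+1}=g_e$. Otherwise let $\Psi^g(n)$ search for a $g$-admissible $\tau$ with $\Phi^\tau_e(n)$ convergent, and output that value. Then $\Psi^g\subseteq A$ for all $g\gg g_e$. If every $g\gg g_e$ with $\Psi^g$ partial had an ordinal rank, so would $g_e$. So choose $g_{e+1}\gg g_e$ of rank $\infty$ with $\Psi^{g_{e+1}}$ partial, and let $\sigma_{e+1}$ be $g_{e+1}$-admissible.

Now $f=\bigcup_e\sigma_e$ majorizes $h$, and $\Phi_e^f$ is wrong in the first case and partial in the second.
\end{proof}

Lemma~\ref{bound} in the appendix shows that the rank of a self-modulus is a computable ordinal. For a functional $\Phi$, put
\[
\Phi[f]=\bigcup_{g\gg f}\Phi^g=\{(n,a):\Phi^\tau(n)=a\text{ for some string }\tau\gg f\}.
\]
This relation is uniformly c.e.\ in $f$.

\begin{lemma}\label{basic}
The following hold, also relative to any oracle.
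\begin{itemize}
\item[(a)] If $g\gg h$ and $B\le_T A$, then $\rk_B(g)\le\rk_A(h)$.
\item[(b)] $\rk^Z_A(h)\le\rk_A(h)$, with equality if $h$ is a uniform modulus for $Z$.
\item[(c)] If $\Lambda$ is a total computable map on $\omega^\omega$ and $g\gg f_0\vee f_1$, then $\rk_A(g)\le\rk_A(\Lambda(f_0)\vee\Lambda(f_1))$.
\item[(d)] If $\Phi$ is a witness for $h$, then $\Phi[h]=A$. If moreover $\rk_A(h\vee f)=\rk_A(h)$, then $A\subseteq\Phi[f]$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are inductions on rank. For (a), follow a witness by the reduction of $B$ to $A$. For the equality in (b), compute $Z$ from $g\gg h$ before running the witness, and note that $g$ is again a uniform modulus for $Z$.

For (c), let $\Theta(g)(n)=\max\{\Lambda(f)(n):f\ll g\}$. By compactness $\Theta$ is total and computable, and it preserves $\gg$. Induction on $\rk_A(\Theta(g))$ gives $\rk_A(g)\le\rk_A(\Theta(g))$: if $\Phi$ is a witness for $\Theta(g)$, use $g'\mapsto\Phi^{\Theta(g')}$. Now apply (a).

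For (d), $\Phi^g\subseteq A$ for all $g\gg h$, with equality when $g$ has the same rank as $h$. Take $g=h$ and $g=h\vee f$.
\end{proof}

\subsection{Non-uniform Moduli}\label{nonu}

\begin{theorem}\label{main}
Let $\alpha,\rho>0$ be computable ordinals. There is a self-modulus $\zeta$ of rank exactly $\rho$, with $\zeta^{(\alpha)}\equiv_T\z\alpha$, such that the following hold for every $\beta<\alpha$.
\begin{enumerate}
\item $\zeta\not\le_T\z\beta$.
\item Suppose that
\begin{equation}\label{simple}
h\le_{tt}\zeta^{(\beta)},\qquad\text{or}\qquad h\le_T\zeta^{(\beta)}\text{ and }\beta+1<\alpha.
\end{equation}
Then every $A$ for which $h$ is a modulus of rank less than $\rho$ is computable from $\z\beta$.
\end{enumerate}
\end{theorem}

Gerdes's theorem follows by taking $\rho=1$ and $A=\zeta$. The range of $\rho$ cannot be extended, by Lemma~\ref{bound}. The conclusion $A\le_T\z\beta$ cannot be improved, since $F_\beta\le_{tt}\zeta^{(\beta)}$. We will see in Section~\ref{trade} that the restriction $\beta+1<\alpha$ is also necessary. Already for $\alpha=2$ and $\rho=1$ we obtain a noncomputable $\Delta^0_3$ self-modulus which computes no noncomputable uniform self-modulus.

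We keep the notation of Section~\ref{conseq} and prove slightly more than is needed here. Fix any function $d$ with
\[
\mu=\rk^H_d(d)<\infty,
\]
and put $y_v=y^d_v$ and $\zeta=y_\infty$. For Theorem~\ref{main}, $d$ will be computable, so that $\mu=0$.

\begin{lemma}\label{zeta}
\leavevmode
\begin{itemize}
\item[(a)] $\zeta^{(\alpha)}\equiv_T\zeta\oplus H\equiv_T d\oplus H$.
\item[(b)] $\rk^H_d(g)\le\rk_\zeta(g)$, with equality if $g$ is a uniform modulus for $H$.
\item[(c)] If $g\gg\zeta$ is a uniform modulus for $H$, then $\rk_\zeta(g)\le\mu$. If also $g\gg y^c_\infty$, then $\rk_\zeta(g)\le\rk^H_d(d\vee c)$.
\item[(d)] If $\beta<\alpha$ and $g$ is the maximum of finitely many functions, each computable from some $y_v^{(\beta)}$, then $\rk_\zeta(g)\ge\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{pull}(iii), $H\oplus c$ uniformly computes $(y^c_v)^{(\alpha)}$. With (P3) this gives (a). So $\rk^H_d=\rk^H_\zeta$, and (b) follows from Lemma~\ref{basic}(b). For (c), combine (b) with Lemma~\ref{basic}(c), applied relative to $H$ to the map in (P3).

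For (d), run the same reductions on $(y^c_v)^{(\beta)}$ for arbitrary $c$, replace divergent values by $0$, and take the maximum. Since $\beta+1\le\alpha$, this defines a total $H$-computable map of $c$, and it takes $d$ to $g$. Hence $\mu\le\rk^H_d(g)\le\rk_\zeta(g)$.
\end{proof}

\begin{lemma}\label{upper}
If $L$ is a well-order of type $\rho$, then $\rk_\zeta(\zeta)\le\mu+\rho$.
\end{lemma}

\begin{proof}
Identify $L$ with $\rho$. We show by induction on $r(j)$ that $\rk_\zeta(\zeta\vee y_j)\le\mu+r(j)$. If $r(j)=0$, this follows from (P2) and Lemma~\ref{zeta}(c).

If $r(j)>0$, choose $\sigma\subset\zeta$ extended by none of $y_0,\dots,y_j$, and let $U$ consist of the strings in $T_0$ compatible with $\sigma$. For $g\gg\zeta\vee y_j$ we have $K(U,g)\subseteq\zeta$. If $K(U,g)$ is partial, then $g$ majorizes some $y^c_v$ with $c\ne d$, or some $y_k$ with $k>j$. In the first case, and in the second when $r(k)\ge r(j)$, (P2) makes $g$ a uniform modulus for $H$, so $\rk_\zeta(g)\le\mu$. In the remaining case $\rk_\zeta(g)\le\mu+r(k)$ by induction. In all cases $\rk_\zeta(g)<\mu+r(j)$, as required.

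Finally, if $g\gg\zeta$ and $K(T_0,g)$ is partial, then $g$ majorizes some $y^c_v$ with $c\neq d$ or some $y_j$. Either way $\rk_\zeta(g)<\mu+\rho$.
\end{proof}

For the lower bound, call a finite set $J\subseteq\omega$ \emph{good} if $J\cup\{\infty\}$ is free, that is, if $r$ is positive and strictly decreasing on $J$. Given $\beta<\alpha$, write $u_v=\Gamma_\beta(x^d_v)$ and $u_J=(u_j)_{j\in J}$. By (P1) and Theorem~\ref{pull}(ii), the tuple $(u_v)_{v\in C}$ is generic on $T_\beta$ over $\z\beta$ whenever $C$ is free.

\begin{lemma}\label{transfer}
Let $\beta<\alpha$ and let $J$ be good. Every $\Pi^0_1(\z\beta\oplus u_J)$ property of $u_\infty$ holds of $u_k$ for all large $k$. In particular every $\Pi^0_1$ property of $\zeta^{(\beta)}$ holds of $y_k^{(\beta)}$ for all large $k$, and $\zeta\not\le_T\z\beta$.
\end{lemma}

\begin{proof}
By genericity, some initial segments of $(u_J,u_\infty)$ have no extension in $T_\beta$ refuting the property. The $u_k$ are paths through $T_\beta$ converging to $u_\infty$, which proves the first claim. The second follows by Theorem~\ref{pull}(iii). If $\zeta\le_T\z\beta$, then ``$y=\zeta$'' would be a $\Pi^0_1$ property of $y^{(\beta)}$ failing for every $y_k$.
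\end{proof}

\begin{lemma}\label{lower}
Let $\beta<\alpha$, and suppose that $h$ satisfies \eqref{simple} and is a modulus for some $A\not\le_T\z\beta$. Then $L$ is a well-order. If its type is $\rho$, then $\rk_A(h)\ge\rho$, and when $A=\zeta$ we have $\rk_\zeta(h)\ge\mu+\rho$.
\end{lemma}

\begin{proof}
Write $h=\Lambda(\zeta^{(\beta)})$ and $h_v=\Lambda(y_v^{(\beta)})$. In the first case of \eqref{simple} we may choose $\Lambda$ so that every $h_k$ is total. In the second case, totality of $\Lambda(y^{(\beta)})$ is a $\Pi^0_1$ property of $y^{(\beta+1)}$, so $h_k$ is total for all large $k$ by Lemma~\ref{transfer} at level $\beta+1$. From now on we use only indices $k$ for which $h_k$ is total. By Theorem~\ref{pull}(iii), a single functional computes $h_v$ from $\z\beta\oplus u_v$. For finite $J$ put
\[
h_J=\bigvee_{j\in J}h_j,\qquad R(J)=\rk_A(h\vee h_J),
\]
where $h_\emptyset=0$. Each $R(J)$ is an ordinal by Lemma~\ref{ranked}. Note that $A\le_T h\le_T\z\beta\oplus u_\infty$.

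\medskip\noindent\emph{Claim.} If $J$ is good and $\eta\in L$ lies below $r(j)$ for every $j\in J$, then there is $k$, greater than all members of $J$, with $r(k)=\eta$ and $R(J\cup\{k\})<R(J)$.

\medskip
Suppose not, and let $\Phi$ be a witness for $h\vee h_J$. The statement ``$\Phi[h_J\vee h_v]$ is single-valued'' is expressed by a $\Pi^0_1(\z\beta\oplus u_J)$ property of $u_v$. It holds for $v=\infty$ by Lemma~\ref{basic}(d), and hence for all large $k$. If in addition $r(k)=\eta$, then $R(J\cup\{k\})=R(J)$, so $A\subseteq\Phi[h_J\vee h_k]$. Since $A$ is total, $A=\Phi[h_J\vee h_k]$. Therefore
\[
A\le_T\z\beta\oplus u_J\oplus u_k\qquad\text{for all large $k$ with }r(k)=\eta.
\]
If $\eta>0$, then $J\cup\{k,\infty\}$ is free, and Lemma~\ref{meet} gives $A\le_T\z\beta$. If $\eta=0$, take two such indices $k\ne k'$. The set $J\cup\{k,k'\}$ is free, so Lemma~\ref{meet} gives $A\le_T\z\beta\oplus u_J$. A second application, to the free set $J\cup\{\infty\}$, gives $A\le_T\z\beta$. Both cases contradict the hypothesis, and the claim is proved.

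When $\eta>0$, the set $J\cup\{k\}$ in the claim is again good. So an infinite descending sequence in $L$ would give an infinite descending sequence of ordinals. Hence $L$ is a well-order, which we identify with $\rho$.

Let $\nu$ be a lower bound for all the $R(J)$. We can always take $\nu=0$, and when $A=\zeta$ we can take $\nu=\mu$ by Lemma~\ref{zeta}(d). We show by induction on $\eta$ that $R(J)>\nu+\eta$ whenever $J$ and $\eta$ are as in the claim. Take $k$ from the claim. It suffices to see that $R(J\cup\{k\})\ge\nu+\eta$. For $\eta=0$ this is the choice of $\nu$. For $\eta>0$ the induction hypothesis gives $R(J\cup\{k\})>\nu+\eta'$ for all $\eta'<\eta$. Finally, taking $J=\emptyset$ and all $\eta<\rho$ gives $\rk_A(h)\ge\nu+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ have type $\rho$ and let $d$ be computable. Lemma~\ref{zeta}(a) gives $\zeta^{(\alpha)}\equiv_T\z\alpha$. By Lemmas~\ref{ranked} and~\ref{upper}, $\zeta$ is a self-modulus of rank at most $\rho$. Lemmas~\ref{transfer} and~\ref{lower} give (1) and (2). The case $\beta=0$, $h=A=\zeta$ shows that the rank is exactly $\rho$.
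\end{proof}

The same proof applies to any self-modulus $d\ge_T\z\alpha$. It yields a self-modulus $\zeta$ of rank $\mu+\rho$ which satisfies (1) and (2) and has $\zeta^{(\alpha)}\equiv_T d$.

\subsection{Trading Jumps for Uniformity}\label{trade}

The \emph{profile} of a self-modulus $\zeta$ is the function
\[
q_\zeta(\beta)=\min\{\rk_\zeta(h):h\le_T\zeta^{(\beta)}\},\qquad\beta<\wck.
\]
It depends only on the degree of $\zeta$. Its first zero is the number of jumps needed to compute a uniform modulus.

\begin{theorem}\label{profiles}
The profiles of self-moduli are exactly the nonincreasing functions $q\colon\wck\to\wck$ that are eventually zero.
\end{theorem}

We first compute the one value below $\alpha$ that Lemma~\ref{lower} leaves open.

\begin{lemma}\label{last}
In the setting of Section~\ref{nonu}, if $\alpha=\beta+1$, then the least value of $\rk_\zeta(h)$ for $h\le_T\zeta^{(\beta)}$ is $\mu$.
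\end{lemma}

\begin{proof}
The lower bound is Lemma~\ref{zeta}(d). For the upper bound, let $\Phi$ be a witness, with oracle $H$, for $\rk^H_d(d)=\mu$. By (P3) the class
\[
Q=\{y^c_\infty:\Phi[c]\subseteq c\}
\]
is $\Pi^0_1(H)$, and it contains $\zeta$. So it is $\Pi^0_2(\z\beta)$, say $Q=\{y:\forall n\,\exists s\,\psi(y\res s,n)\}$ with $\psi\le_T\z\beta$. Let $w(n)$ be the least $s$ with $\psi(\zeta\res s,n)$, and put $h=\zeta\vee w\vee F_\beta\le_T\zeta\oplus\z\beta$.

From $g\gg h$ we uniformly compute $\z\beta$, and then a tree $U_g$ whose paths are the $y$ satisfying $\forall n\,\exists s\le g(n)\,\psi(y\res s,n)$. We have $\zeta\in[U_g]\subseteq Q$, so $K(U_g,g)\subseteq\zeta$. If this function is partial, then $g\gg y^c_\infty$ for some $c\ne d$ with $\Phi[c]\subseteq c$. By (P2) and Lemma~\ref{zeta}(c), $\rk_\zeta(g)\le\rk^H_d(d\vee c)$. The last rank is less than $\mu$, since otherwise Lemma~\ref{basic}(d) would give $d\subseteq\Phi[c]\subseteq c$. So $\rk_\zeta(h)\le\mu$.
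\end{proof}

For an arbitrary $\zeta\le_T\z{\beta+1}$, the same construction with $Q=\{\zeta\}$ gives a uniform modulus computable from $\zeta\oplus\z\beta$. This is why the restriction $\beta+1<\alpha$ cannot be removed from Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{profiles}]
A profile is nonincreasing by definition and takes computable values by Lemma~\ref{bound}. It is eventually zero by (F1).

For the converse we prove the following by induction on $\rho<\wck$. For every oracle $Z$ and every $q$ as in the theorem with $q(0)\le\rho$, some function has rank $\rho$ and profile $q$ relative to $Z$. Here we use $\rk^Z$ and the jumps $(Z\oplus\zeta)^{(\beta)}$. For $\rho=0$ any computable function will do.

Let $\rho>0$, and let $\beta_0$ be least with $q(\beta_0)<\rho$. Put $\mu=q(\beta_0)$, $\alpha=\beta_0+1$ and $H=Z^{(\alpha)}$, and write $\rho=\mu+\rho'$. By induction there is $d$ which has rank $\mu$ and profile $\gamma\mapsto q(\alpha+\gamma)$ relative to $H$. Build $\zeta$ from $d$ as in Section~\ref{nonu}, relative to $Z$, with $L$ of type $\rho'$.

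By Lemmas~\ref{upper}--\ref{lower}, $\zeta$ has rank $\rho$ and its profile equals $\rho$ below $\beta_0$. By Lemma~\ref{last} the value at $\beta_0$ is $\mu$. Finally $(Z\oplus\zeta)^{(\alpha+\gamma)}\equiv_T(H\oplus d)^{(\gamma)}$, and Lemma~\ref{zeta}(b) gives
\[
\rk^Z_\zeta(h\vee F)\le\rk^H_d(h)\le\rk^Z_\zeta(h)
\]
for all $h$. Since $F\le_T H$, the value at $\alpha+\gamma$ is $q(\alpha+\gamma)$.
\end{proof}

One might hope for a different strengthening of Gerdes's theorem, in which every uniform modulus for $\zeta$ \emph{computes} $\zeta^{(\alpha)}$. This is impossible, even for $\alpha=1$.

\begin{theorem}
Every hyperarithmetic set $A$ has two uniform moduli, both $\Pi^0_1$ singletons, whose degrees have infimum $\deg A$.
\end{theorem}

\begin{proof}
Choose $\alpha>0$ with $A\le_T\z\alpha$. The functions $x_0=01^\omega$ and $x_1=1^\omega$ are linked. For $Z\in2^\omega$, let $P^Z$ consist of the initial segments $\sigma$ of $x_0$ or $x_1$ such that $Z\res|\sigma|=A\res|\sigma|$. This tree is computable from $Z^{(\alpha)}$ by an index independent of $Z$. Apply Theorem~\ref{pull} relative to every $Z$. Then
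\[
\{Z\oplus y:Z\in2^\omega,\ y\in[T^Z_0]\}
\]
is a $\Pi^0_1$ class with exactly two members, $A\oplus\Gamma^A_0(x_0)$ and $A\oplus\Gamma^A_0(x_1)$. Each is a $\Pi^0_1$ singleton computing $A$, and so a uniform modulus for $A$ by (F3). Theorem~\ref{pull}(ii) with $\beta=0$ and Lemma~\ref{meet} give the infimum.
\end{proof}

\subsection{Defining the Self-moduli}

Gerdes asked for a description of the self-moduli in terms of definability, parallel to the description of the uniform ones as the $\Pi^0_1$ singletons. The answer is to let rival solutions serve as parameters.

Consider the following game for a function $\zeta$. In each round player I names a $\Pi^0_1$ formula true of $\zeta$, with parameters among the functions that II has named so far. Player II must then name a solution other than $\zeta$. Player I wins if at some round II cannot move.

\begin{theorem}\label{char}
The following are equivalent for $\zeta\in\omega^\omega$.
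\begin{enumerate}
\item $\zeta$ is a self-modulus.
\item Player I has a winning strategy in the game for $\zeta$.
\item For every $\mathcal F\subseteq\omega^\omega\setminus\{\zeta\}$, some $\Pi^0_1$ formula with parameters from $\mathcal F$ has $\zeta$ as its only solution in $\mathcal F\cup\{\zeta\}$.
\end{enumerate}
\end{theorem}

If parameters are forbidden, (3) says exactly that $\zeta$ is a $\Pi^0_1$ singleton.

\begin{proof}
Assume (1). Let $z$ be the maximum of the functions named so far, with $z=0$ in the first round. Player I takes a witness $\Phi$ for $\zeta\vee z$ as a modulus for $\zeta$, and names the formula $\Phi[x\vee z]\subseteq x$. By Lemma~\ref{basic}(d) it holds of $\zeta$, and any other solution $x$ satisfies $\rk_\zeta(\zeta\vee z\vee x)<\rk_\zeta(\zeta\vee z)$. So II can move only finitely often, proving (2).

Given (2), let II answer the winning strategy with members of $\mathcal F$ for as long as possible. The first formula she cannot answer in this way is as required in (3).

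Finally, suppose that $g\gg\zeta$ does not compute $\zeta$. By iterating (F2), build a countable Turing ideal $\mathcal F$ containing $g$ but not $\zeta$ such that, for each $z\in\mathcal F$, every nonempty $\Pi^0_1(z)$ class majorized by $g$ has a member in $\mathcal F$. Any $\Pi^0_1$ formula with parameters from $\mathcal F$ that holds of $\zeta$ has a solution majorized by $g$, and so has one in $\mathcal F$. Thus (3) fails.
\end{proof}

The condition that Gerdes conjectured to characterize the self-moduli $g$ is the following.
\begin{itemize}
\item[(C)] There are a computable tree $T$ with $g\in[T]$ and a $\Pi^0_1$ formula $\phi(U,x)$ such that, whenever $U$ is the set of extendible nodes of a subtree of $T$ having $g$ as a path, $g$ is the unique solution of $\phi(U,\cdot)$.
\end{itemize}

\begin{theorem}\label{conj}
Condition (C) is neither sufficient nor necessary for being a self-modulus.
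\end{theorem}

\begin{proof}
Let $T$ be a computable tree with paths but no hyperarithmetic path (Kleene; see \cite{Sa}). Its leftmost path has no modulus, yet satisfies (C) by means of the formula
\[
\forall n\,\bigl[x\res n\in U\ \wedge\ \forall i<x(n)\ (x\res n)\cat i\notin U\bigr].
\]

Now suppose that a self-modulus $\zeta$ built in the proof of Theorem~\ref{main} satisfies (C) by means of $T$ and $\phi$. By Lemma~\ref{transfer}, $y_k\in[T]$ for all large $k$. Let $U(x,x')$ be the tree of initial segments of $x$ or $x'$. Choose a c.e.\ set $W$ which $(x,x')$ meets exactly when $\phi(U(x,x'),x)$ fails. Since $U(\zeta,y_k)=U(y_k,\zeta)$, for all large $k$ the pair $(y_k,\zeta)$ meets $W$ and the pair $(\zeta,y_k)$ does not. This contradicts (P4).
\end{proof}

No $\Sigma^1_1$ characterization is possible, even among arithmetic functions. Greenberg, Harrison-Trainor, Patey and Turetsky \cite{GHPT} proved a completeness theorem of the same kind for introreducible sets.

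\begin{corollary}
The set of $\Delta^0_2$ indices of self-moduli is $\Pi^1_1$-complete. So is the set of $\Delta^0_3$ indices of functions whose degree contains a self-modulus.
\end{corollary}

\begin{proof}
Both sets are $\Pi^1_1$ by their definitions. Given a computable linear order, adjoin a least element to obtain $L$. Build $\zeta\le_T\z\alpha$ effectively from $L$, with $d$ the zero function and $\alpha=1$ or $2$ respectively. If $L$ is a well-order, $\zeta$ is a self-modulus by Lemma~\ref{upper}. Otherwise Lemma~\ref{lower} with $\beta=0$ shows that $\zeta$ is not a self-modulus, and for $\alpha=2$ that no $h\le_T\zeta$ is a modulus for $\zeta$.
\end{proof}

Theorem~\ref{profiles} describes the least ranks available in a degree. We do not know which larger ranks must occur.

\begin{question}
Does every nonzero degree containing a self-modulus contain one of positive rank?
\end{question}

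\appendix
\section{Bounding the Rank}

We use three standard results of effective descriptive set theory \cite{M}, relative to any real $h$. By the recursion theorem, an equivalence defining a relation by a $\Pi^1_1(h)$ condition in which that relation occurs only positively has a $\Pi^1_1(h)$ solution. By the selection principle, if $D$ is $\Delta^1_1(h)$, $Q$ is $\Pi^1_1(h)$ and $\forall g\in D\,\exists i\in\omega\,Q(g,i)$, then a $\Delta^1_1(h)$ function on $D$ chooses such an $i$. By boundedness, the order types in a $\Sigma^1_1(h)$ set of codes of well-orders are bounded below $\omega_1^h$.

\begin{lemma}\label{bound}
If $h$ is a modulus for $A$, then $\rk_A(h)<\omega_1^h$. In particular the rank of a self-modulus is a computable ordinal.
\end{lemma}

\begin{proof}
For a code $w$ of a linear order, let $w_n$ code its initial segment below $n$. There is a $\Pi^1_1(A)$ relation $B$ such that $B(w,g)$ holds exactly when $w$ codes a well-order and
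\[
\exists n\in\operatorname{field}(w)\ \exists e\ \forall f\gg g\ \bigl[\Phi^f_e\subseteq A\wedge(\Phi^f_e=A\ \text{or}\ B(w_n,f))\bigr].
\]
By induction on the order type $|w|$, it says that $\rk_A(g)<|w|$.

We now argue by induction on $\rk_A(h)$, noting that $A\le_T h$. Let $\Phi$ be a witness for $h$, and let $D=\{g\gg h:\Phi^g\ne A\}$. This set is arithmetic in $h$, and its members have smaller rank than $h$. So for each $g\in D$ there is $i$ such that $\Phi^g_i$ is total and $B(\Phi^g_i,g)$. Choose $i=i(g)$ by a $\Delta^1_1(h)$ function. The codes $\Phi^g_{i(g)}$ for $g\in D$ form a $\Sigma^1_1(h)$ set, so their order types are bounded by some $\xi<\omega_1^h$. Then $\Phi$ shows that $\rk_A(h)\le\xi$.

A self-modulus $h$ is hyperarithmetic by (F1), so for it $\omega_1^h=\wck$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{G} P.~M. Gerdes, \emph{Harrington's solution to McLaughlin's conjecture and non-uniform self-moduli}, arXiv:1012.3427 (2010).

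\bibitem{GHPT} N.~Greenberg, M.~Harrison-Trainor, L.~Patey and D.~Turetsky, \emph{Computing sets from all infinite subsets}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2011.03386.

\bibitem{GS} M.~J. Groszek and T.~A. Slaman, \emph{Moduli of computation}, conference talk, Buenos Aires, 2007.

\bibitem{H} L.~Harrington, \emph{McLaughlin's conjecture}, handwritten notes, 1976.

\bibitem{HG} L.~A. Harrington and P.~M. Gerdes, \emph{The tree pulldown method: McLaughlin's conjecture and beyond}, arXiv:2504.14323 (2025).

\bibitem{JM} C.~G. Jockusch, Jr. and T.~G. McLaughlin, \emph{Countable retracing functions and $\Pi^0_2$ predicates}, Pacific J. Math. 30 (1969), 67--93.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{M} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., American Mathematical Society, 2009.

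\bibitem{Sa} G.~E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Si} S.~G. Simpson, \emph{Harrington's results on arithmetical singletons}, arXiv:1303.0862 (2013).

\bibitem{So} R.~M. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978), 99--122.

\bibitem{Cat} \emph{Degrees of categoricity that are not strong, and decidable and bi-embeddable categoricity spectra}, preprint, arXiv:2612.32139 (2026).

\end{thebibliography}

\end{document}
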